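\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\DD}{\mathbb D}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fo}{\mathfrak o_d}
\newcommand{\fq}{\mathfrak q_d}
\allowdisplaybreaks

\begin{document}
\title{Exact fluctuations of the nearest neighbour estimator\\ of the dimension-reducing copula}
\author{Claude}
\date{Autonomous unpublished manuscript}
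\maketitle

\begin{abstract}
Fuchs encoded the directed dependence of $Y$ on $\X=(X_1,\dots,X_d)$ in a bivariate copula and proved pointwise strong consistency of a nearest neighbour estimator $D_n$ of it. We determine the size and the shape of the random error of $D_n$. For every law with continuous marginals we prove a Dvoretzky--Kiefer--Wolfowitz inequality whose dependence on $n$ and $d$ is optimal. With $\tau_d$ the kissing number, the worst-case random error has order $\min\{1,\tau_d/\sqrt n\}$ in the uniform norm and $\min\{1,\sqrt{\tau_d/n}\}$ in $L^2$. If $\X$ has a density, a functional central limit theorem and a compact law of the iterated logarithm hold in $L^p$, $p<\infty$, without any smoothness of the copula. The density cannot be dispensed with. For the uniform norm we find the exact condition under which these limit theorems hold however the covariates are coded. It is strictly stronger than the classical condition for empirical copulas.

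\medskip\noindent
\emph{Keywords:} Copulas, directed dependence, kissing number, law of the iterated logarithm, Markov product, weak convergence. \quad \emph{MSC 2020:} 62H20, 62G20, 60F17.
\end{abstract}

\section{Introduction}

How well a response $Y$ can be predicted from covariates $\X=(X_1,\dots,X_d)$ is a directed question, and the coefficient $T$ of Azadkia and Chatterjee \cite{AC} has become a standard answer. Fuchs \cite{F} identified the bivariate copula behind it. Let $(\X,Y)$ have continuous marginals and copula $A$, let $G$ be the distribution function of $Y$, and put $V=G(Y)$ and $F_\x(t)=P(V\le t\mid \X=\x)$. Then
$$
\psi(A)(s,t)=E\big(F_\X(s)F_\X(t)\big)
$$
is the distribution function of two conditionally independent copies $V,V'$ of $V$. It is the Markov product $A^\top*A$ when $d=1$, and its Spearman's footrule is $T$.

Given an i.i.d.\ sample, let $R_i$ be the rank of $Y_i$ and $\X_{N(i)}$ the Euclidean nearest neighbour of $\X_i$. The main theorem of \cite{F} (Theorem 7) states that, for each $(s,t)$,
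$$
D_n(s,t)=\frac1n\sum_{i=1}^n\one\Big\{\frac{R_i}{n+1}\le s,\ \frac{R_{N(i)}}{n+1}\le t\Big\}\longrightarrow\psi(A)(s,t)\qquad\text{almost surely.}
$$
Limbach \cite{Li} used this to estimate further functionals of $\psi(A)$ consistently.

The finer results available so far concern the estimator of $T$. Shi, Drton and Han \cite{SDH} computed its limiting variance under independence. Lin and Han \cite{LH} proved asymptotic normality around the mean under dependence; see \cite{GHL,DH} for the explicit variance. Azadkia, Chen and Han \cite{ACH} analysed the bias. For $d=1$ and right neighbours, where the graph is a path, Kroll \cite{K} proved process convergence for concomitants, and Chhaibi, Gamboa and Pellegrini \cite{CGP} developed a martingale approach. We are not aware of a functional limit theorem, an exact almost sure rate, or a sharp dependence on $d$ for $D_n$ itself.

This paper supplies all three. As in \cite{LH}, we separate the random error from the bias. With $V_i=G(Y_i)$, put
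$$
\psi_n(s,t)=P(V_1\le s,\,V_{N(1)}\le t),\qquad \DD_n=\sqrt n\,(D_n-\psi_n).
$$
The deterministic function $\psi_n$ always converges uniformly to $\psi(A)$. For $d\le3$ and regular laws it may be replaced by $\psi(A)$ in our limit theorems.

Section \ref{S2} contains the sharp bounds, valid in the full generality of \cite{F}. Section \ref{S3} presents the limit theorems and examines their hypotheses. Section \ref{S4} applies them to measures of dependence and to testing. All proofs are collected in the Appendix.

\bigskip
We write $\I=[0,1]$, $\psi=\psi(A)$, $\mu=P^\X$ and $r_n=\sqrt{2\log\log n/n}$, and take $n\ge4$. All laws of $(\X,Y)$ have continuous marginals. The norms of $L^p(\I^2)$ and $\ell^\infty(\I^2)$ are $\|\cdot\|_p$ and $\|\cdot\|_\infty$, and $\rightsquigarrow$ is weak convergence in the sense of \cite{VW}. The letters $C,c$ denote positive absolute constants, while $C_d,c_d$ may depend on $d$. Ties are broken at random: with independent uniform variables $\xi_{ij}$, the point $i$ orders the others lexicographically by $(|\X_j-\X_i|,\xi_{ij})$.

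\section{One geometric constant controls the error}\label{S2}

The kissing number $\tau=\tau_d$ is the largest number of unit vectors in $\R^d$ with pairwise angles at least $\pi/3$. It grows exponentially in $d$.

\begin{theorem}\label{T1}
For $p\in[1,\infty]$ put $\alpha(p)=\max\{1/2,\,1-1/p\}$.
\begin{enumerate}[(i)]
\item For every law, every $n$ and every $y>0$,
$$P\big(\|\DD_n\|_p>y\,\tau_d^{\alpha(p)}\big)\le Ce^{-cy^2}.$$
\item For every law, $\|\psi_n-\psi\|_\infty\to0$ and, almost surely,
$$\limsup_{n\to\infty} r_n^{-1}\|D_n-\psi_n\|_p\le C\tau_d^{\alpha(p)}.$$
\item For every $d\ge1$ and $n\ge16$ there are two laws, under both of which $\X$ has a density, such that for every deterministic bounded measurable $g$, respectively,
$$
E\|D_n-g\|_1\ge c\min\{1,\sqrt{\tau_d/n}\},\qquad E\|D_n-g\|_\infty\ge c\min\{1,\tau_d/\sqrt n\}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
By (iii), the rate in (i) is optimal for $p\le2$ and for $p=\infty$, whatever centring is used. In the worst case, a sample size of order $\tau_d$ stabilizes $D_n$ in $L^2$, whereas order $\tau_d^2$ is needed in the uniform norm. The ranks cause the difference: with $V_i$ in place of $R_i/(n+1)$, order $\tau_d$ suffices in both norms (Lemma \ref{L5}). The concentration bound in \cite[Lemma 4]{F} is for a fixed point $(s,t)$.
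\end{remark}

\section{Limit theorems}\label{S3}

Add the origin to a unit-rate Poisson process in $\R^d$. Let $\fq$ be the probability that the origin is the nearest neighbour of its nearest neighbour. Let $\fo$ be the variance of the number of points whose nearest neighbour is the origin. These constants go back to Henze \cite{H}; see also \cite{SDH}. Put
$$
\Gamma_\x(s,t)=F_\x(s\wedge t)-F_\x(s)F_\x(t),\qquad
\varphi_{s,t}=\one\{V\le s\}F_\X(t)+F_\X(s)\one\{V\le t\}-F_\X(s)F_\X(t).
$$
Let $\GG$ be the continuous centred Gaussian process on $\I^2$ with
\begin{align}
\cov\big(\GG(s,t),\GG(s',t')\big)={}&\cov(\varphi_{s,t},\varphi_{s',t'})+E\big(\Gamma_\X(s,s')\Gamma_\X(t,t')\big)\notag\\
&+\fq\, E\big(\Gamma_\X(s,t')\Gamma_\X(t,s')\big)+\fo\, E\big(F_\X(s)F_\X(s')\Gamma_\X(t,t')\big);\label{cov}
\end{align}
its existence is part of Lemma \ref{L7}. Let $\mathcal U\subset C(\I^2)$ be the unit ball of its reproducing kernel Hilbert space. The partial derivatives of $\psi$ exist almost everywhere, so we may define
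$$
(\Lambda x)(s,t)=x(s,t)-\partial_1\psi(s,t)\,x(s,1)-\partial_2\psi(s,t)\,x(t,1),\qquad \DD=\Lambda\GG .
$$
Both corrections involve $x(\cdot,1)$, because both coordinates are ranked within the same sample.

\subsection{Convergence without smoothness}

\begin{theorem}\label{T2}
Let $\X$ have a Lebesgue density, and let $1\le p<\infty$. Then:
\begin{enumerate}[(i)]
\item $\DD_n\rightsquigarrow\DD$ in $L^p(\I^2)$;
\item almost surely, the sequence $(D_n-\psi_n)/r_n$ is relatively compact in $L^p(\I^2)$, and its set of limit points is $\Lambda\mathcal U$.
\end{enumerate}
\end{theorem}

The density is arbitrary, and the conditional laws of $Y$ may be singular or have atoms. The idea of weakening the norm to cover non-smooth copulas comes from \cite{BSV}. The one hypothesis of the theorem cannot be omitted.

\begin{proposition}\label{P1}
For every $d$ there is a law, with $\X$ and $Y$ independent, for which $\DD_n$ does not converge weakly in $L^1(\I^2)$.
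\end{proposition}

\subsection{The uniform norm}

For the classical empirical copula, the first of the following conditions gives weak convergence in the uniform norm (Segers \cite{S}).
\begin{enumerate}
\item[(R1)] $\partial_1\psi$ exists and is continuous on $(0,1)\times\I$.
\item[(R2)] For every compact interval $I\subset(0,1)$, we have $P(\X\in B\mid V\in J)\to0$ as $\mu(B)\to0$, uniformly over nondegenerate intervals $J\subset I$.
\end{enumerate}
A \emph{recoding} of $\X$ is a vector $\zeta(\X)$ with a Lebesgue density, where $\zeta:\R^d\to\R^d$ is Borel and injective on a Borel set of full $\mu$-measure. It generates the same $\sigma$-field as $\X$, up to null sets. Hence it changes neither $\psi$ (compare \cite[Corollary 3]{F}), nor the law of $\DD$, nor the two conditions.

\begin{theorem}\label{T3}
Let $\X$ have a Lebesgue density. Then (a) and (b) are equivalent:
\begin{enumerate}[(a)]
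\item {\rm(R1)} and {\rm(R2)} hold;
\item for every recoding, the process $\DD_n$ built from $(\zeta(\X),Y)$ converges weakly in $\ell^\infty(\I^2)$.
\end{enumerate}
In that case both parts of Theorem \ref{T2} hold in $\ell^\infty(\I^2)$, and almost surely
$$
\limsup_{n\to\infty}\sqrt{\frac{n}{2\log\log n}}\;\|D_n-\psi_n\|_\infty=\max_{(s,t)\in\I^2}\sqrt{\var\DD(s,t)} .
$$
\end{theorem}

Thus (a) is the weakest sufficient condition that shares the invariance of $\psi$. It is not necessary for one fixed coding. For example, if $d=1$ and $Y=X$, then (R1) fails but $\|\DD_n\|_\infty\to0$.

\begin{example}\leavevmode
\begin{enumerate}[1.]
\item (Gaussian and EFGM copulas) Let $A$ have a density $a(\mathbf u,v)$ that is continuous in $v\in(0,1)$, with $\int a(\mathbf u,v)\,d\mathbf u=1$ for each such $v$. By Scheff\'e's lemma, $v\mapsto a(\cdot,v)$ is continuous in $L^1$. This gives (R2) by compactness, and (R1) because $\partial_1\psi(s,t)=E(F_\X(t)\mid V=s)$.
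\item ((R1) is not enough) Let $\X$ be uniform on $\I^d$, and let $B_1,B_2,\dots$ be independent sets with $\mu(B_k)=2^{-k}$. Take continuous functions $w_k$ supported in disjoint subintervals of $[1/4,3/4]$ of lengths $4^{-k}$, with $\int w_k=0$, $w_k\ge-2^{-k}$ and $\max w_k=1$. Put $W_k(t)=\int_0^tw_k$. The copula density $1+\sum_k(2^k\one_{B_k}(\mathbf u)-1)w_k(v)$ gives
$$\psi(s,t)=st+\sum_k(2^k-1)W_k(s)W_k(t).$$
Since $|W_k|\le4^{-k}$, this function is $C^1$ on $\I^2$. But $P(\X\in B_k\mid V=v)=2^{-k}+(1-2^{-k})w_k(v)$ attains the value $1$, so (R2) fails.
\end{enumerate}
\end{example}

\subsection{Centring at $\psi(A)$}

Whenever $\|\psi_n-\psi\|_\infty=o(n^{-1/2})$, the above limits also hold for $D_n-\psi(A)$. Part (ii) below is a uniform version of a bound proved for $T$ in \cite{ACH}.

\begin{proposition}\label{P2}\leavevmode
\begin{enumerate}[(i)]
\item If $d=1$ and each map $x\mapsto F_x(t)$ has total variation at most $L$, then $\|\psi_n-\psi\|_\infty\le2L/n$.
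\item Let $\X$ be supported on a convex body, on which it has a positive Lipschitz density. Suppose $\nabla_\x F_\x(t)$ is bounded and Lipschitz in $\x$ there, uniformly in $t$. Then $\|\psi_n-\psi\|_\infty=O(n^{-2/d})$.
\end{enumerate}
\end{proposition}

Part (i) applies, with $L=1$, to the bivariate Gaussian, Marshall--Olkin, Fr\'echet and EFGM copulas of \cite{F}. Part (ii) suffices for $d\le3$. For $d\ge4$ the bias is in general not negligible, already for $T$ \cite{ACH}, and our theorems then describe the random part of the error only.

\section{Applications}\label{S4}

\subsection{Measures of dependence}

Let $\kappa$ be one of the three functionals used in \cite{F}:
$$
\phi(H)=6\!\int\! H(t,t)\,dt-2,\quad \varrho_S(H)=12\!\iint\! H-3,\quad \gamma(H)=4\!\int\!\big(H(t,t)+H(t,1-t)\big)dt-2 .
$$
For a distribution function $H$ on $\I^2$ we have $\kappa(H)=\int g\,dH$, where $g(v,v')$ equals, respectively,
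$$4-6\max\{v,v'\},\qquad 12(1-v)(1-v')-3,\qquad 2-4\max\{v,v'\}+4(1-v-v')_+ .$$
With both partial derivatives of the maximum set to $1/2$ on the diagonal, define
$$
\Phi_\kappa(x)=\kappa(x)-\kappa(0)+\int\big(\partial_1g(v,v')\,x(v,1)+\partial_2g(v,v')\,x(v',1)\big)\,d\psi(v,v').
$$

\begin{corollary}\label{C1}\leavevmode
\begin{enumerate}[(i)]
\item For every law and $y>0$, $P\big(|\kappa(D_n)-\kappa(\psi_n)|>y\sqrt{\tau_d/n}\big)\le Ce^{-cy^2}$.
\item Let $\X$ have a density, and for $\kappa=\gamma$ assume $P(V+V'=1)=0$. Then $\sqrt n(\kappa(D_n)-\kappa(\psi_n))\rightsquigarrow\Phi_\kappa(\GG)$, jointly in $\kappa$, and almost surely
$$\limsup_{n\to\infty}\ \pm\,r_n^{-1}\big(\kappa(D_n)-\kappa(\psi_n)\big)=\sqrt{\var\Phi_\kappa(\GG)} .$$
\end{enumerate}
\end{corollary}

The quantity $(n\phi(D_n)-1)/(n-1)$ is the Azadkia--Chatterjee statistic of the sample $(\X_i,-Y_i)$. Its asymptotic normality is due to \cite{LH}; the corollary adds the tail bound and the law of the iterated logarithm.

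\subsection{Testing independence}

Under independence, $\psi_n=\psi=\Pi$, the product copula, and (R1) and (R2) hold. With $\Gamma(s,t)=s\wedge t-st$, the covariance of $\DD$ is
$$\Gamma(s,s')\Gamma(t,t')+\fq\,\Gamma(s,t')\Gamma(t,s')+\fo\, ss'\,\Gamma(t,t').$$
So, if $\X$ has a density, $\sqrt n\|D_n-\Pi\|_\infty$ has a null limit that depends only on $d$. By Theorem \ref{T1}(ii) the statistic diverges under every alternative, since $\psi=\Pi$ characterizes independence \cite[Theorem 1]{F}. For the footrule this covariance gives the variance $\frac25+\frac25\fq+\frac45\fo$, in agreement with \cite{SDH}.

\appendix
\section{Proofs}

Put $Z_i=(\X_i,V_i)$, $F_i=F_{\X_i}$ and $\Gamma_i=\Gamma_{\X_i}$. The blocks $\omega_i=(Z_i,(\xi_{ij})_j)$ are independent. Let $N'(i)$ be the second nearest neighbour of $i$, and let $K_i=\#\{j:N(j)=i\}$. For a finite index set $I$, let $N_I,N'_I$ be the neighbours within $I$, and put
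$$S_I(f)=\sum_{i\in I}f(Z_i,Z_{N_I(i)}),\qquad \bar S_I(f)=S_I(f)-ES_I(f).$$
We write $S_n$ when $I=\{1,\dots,n\}$. For $z=(\x,v)$ and $z'=(\x',v')$ let $f_{s,t}(z,z')=\one\{v\le s,v'\le t\}$, and set
$$H_n(s,t)=S_n(f_{s,t})/n,\qquad \HH_n=\sqrt n(H_n-\psi_n).$$
Then $EH_n=\psi_n$. Let $q_n(s)$ be the order statistic $V_{(\lfloor(n+1)s\rfloor)}$, with $V_{(0)}=0$ and $V_{(n+1)}=1$. Almost surely,
\begin{equation}\label{rank}
D_n(s,t)=H_n(q_n(s),q_n(t)),\qquad |H_n(q_n(s),1)-s|\le1/n .
\end{equation}

We begin with essentially classical facts \cite{St,H,AC}.

\begin{lemma}\label{L1}\leavevmode
\begin{enumerate}[(i)]
\item Almost surely $K_i\le\tau$ and $\#\{j:N'(j)=i\}\le3\tau$. Hence the laws of $Z_{N(1)}$ and $Z_{N'(1)}$ are at most $\tau$ and $3\tau$ times the law of $Z_1$.
\item For bounded measurable $w$, $E|w(\X_{N(1)})-w(\X_1)|+E|w(\X_{N'(1)})-w(\X_1)|\to0$.
\item If $\X$ has a density, then almost surely $E(K_1\mid\X_1)\to1$, $E((K_1-1)^2\mid\X_1)\to\fo$ and $P(N(N(1))=1\mid\X_1)\to\fq$.
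\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sample points are distinct. If $|\X_j-\X_k|\ge\max\{|\X_j-\X_i|,|\X_k-\X_i|\}$, then the angle at $\X_i$ is at least $\pi/3$. This applies if $N(j)=N(k)=i$. It also applies if $N'(j)=N'(k)=i$ and $j,k$ are not adjacent in the nearest neighbour graph. That graph has out-degree one and is therefore $3$-colourable. The last claim follows by exchangeability.

(ii) This is clear for continuous $w$, since both neighbours converge to $\X_1$. By (i) it extends by approximation in $L^1(\mu)$.

(iii) Let $\X_1=\x$ be a Lebesgue point of the density $p$, with $p(\x)>0$. On every ball, the points $(np(\x))^{1/d}(\X_j-\x)$, $j\ge2$, converge in total variation to a unit-rate Poisson process. Cover $\R^d$ by finitely many solid cones of angular diameter less than $\pi/3$. If each cone contains a point within distance $\rho$ of $0$, then no point beyond distance $\rho$ has $0$ as its nearest neighbour. The bounded variables $K_1$ and $\one\{N(N(1))=1\}$ are then determined by the points within distance $2\rho$. Let $n\to\infty$ and then $\rho\to\infty$. The limiting mean of $K_1$ is $\int e^{-\mathrm{vol}\,B(w,|w|)}dw=1$ by Mecke's formula.
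\end{proof}

The next lemma is a variant of the exponential Efron--Stein inequality of \cite{BLM03}.

\begin{lemma}\label{L2}
Let $W,\Sigma,W_1,\dots,W_n$ be bounded functions of $\omega_1,\dots,\omega_n$, with $W_i$ not depending on $\omega_i$. If $|W-W_i|\le b$ and $\sum_i|W-W_i|\le \Sigma$, then $Ee^{\theta(W-EW)}\le Ee^{2b\theta^2\Sigma}$ for $|\theta|\le1/b$.
\end{lemma}

\begin{proof}
By symmetry let $0<\lambda\le\theta$. Write $\operatorname{Ent}Q=E(Q\log Q)-EQ\log EQ$. Theorem 6.6 of \cite{BLM} states that
$$\operatorname{Ent}e^{\lambda W}\le\sum_iE\Big(e^{\lambda W}\big(e^{-\lambda(W-W_i)}+\lambda(W-W_i)-1\big)\Big).$$
The right side is at most $\lambda^2bE(\Sigma e^{\lambda W})$. Put $a=\log Ee^{2b\theta^2\Sigma}$. The variational formula for entropy gives $2b\theta^2E(\Sigma e^{\lambda W})\le\operatorname{Ent}e^{\lambda W}+aEe^{\lambda W}$. Together these yield
$$\frac{d}{d\lambda}\Big(\frac1\lambda\log Ee^{\lambda(W-EW)}\Big)=\frac{\operatorname{Ent}e^{\lambda W}}{\lambda^2Ee^{\lambda W}}\le\frac a{\theta^2}.$$
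Integrate over $(0,\theta]$.
\end{proof}

\begin{lemma}\label{L3}
Let $|f|\le1$ and $|\theta|\le1/(10\tau)$. Put $m_n(f)=E|f(Z_1,Z_{N(1)})|+E|f(Z_1,Z_{N'(1)})|$. Then:
\begin{enumerate}[(i)]
\item $\log Ee^{\theta\bar S_n(f)}\le Cn\big(\tau\theta^2m_n(f)+\tau^3\theta^4\big)$;
\item $\log Ee^{\theta(\bar S_n(f)-\bar S_I(f))}\le C\tau^2(n-|I|)\theta^2$ for $I\subset\{1,\dots,n\}$ with $|I|\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $i$ gives $S_I(f)-S_{I\setminus\{i\}}(f)=\sum_{j\in I}\delta^I_{ij}$, where
$$\delta^I_{ij}=\one\{j=i\}f(Z_j,Z_{N_I(j)})+\one\{N_I(j)=i\}\big(f(Z_j,Z_{N_I(j)})-f(Z_j,Z_{N'_I(j)})\big).$$
We have $\sum_j|\delta^I_{ij}|\le3\tau$ and $\sum_i|\delta^I_{ij}|\le3$.

(i) Lemma \ref{L2} applies to $S_n(f)$ with $b=3\tau$ and
$$\Sigma=\sum_j\big(2|f(Z_j,Z_{N(j)})|+|f(Z_j,Z_{N'(j)})|\big).$$
Deleting $i$ changes the $j$th term of $\Sigma$ only if $i\in\{j,N(j),N'(j)\}$, and then by at most $3$. So each deletion changes $\Sigma$ by at most $15\tau$, and the absolute changes sum to at most $9n$. Applying Lemma \ref{L2} to $\Sigma$ itself gives $\log Ee^{\eta\Sigma}\le2\eta nm_n(f)+270\tau n\eta^2$ for $0\le\eta\le1/(15\tau)$. Take $\eta=6\tau\theta^2$.

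(ii) If $j,N(j),N'(j)\in I$, then $\delta_{ij}$ is the same for $I$ as for $\{1,\dots,n\}$, for all $i$. At most $5\tau(n-|I|)$ indices $j$ fail this condition. Apply Lemma \ref{L2} to $S_n(f)-S_I(f)$ with $b=6\tau$ and $\Sigma=30\tau(n-|I|)$.
\end{proof}

\begin{lemma}\label{L4}
Let $\Xi$ be a process on $\I^q$, $q\le3$, and let $L\ge1$. Suppose $\Xi(p)+\sqrt L\sum_ip_i$ is nondecreasing in each coordinate. Suppose also that
$$\log Ee^{u(\Xi(p)-\Xi(p'))}\le u^22^{-j}+u^4/L,\qquad|u|\le\sqrt L,$$
whenever $p,p'$ are adjacent in the grid of mesh $2^{-j}\ge1/L$. Then, for $1\le y\le\sqrt L$, with probability at least $1-Ce^{-y^2}$,
$$|\Xi(p)-\Xi(p')|\le Cy\big(|p-p'|+y/\sqrt L\big)^{1/4}\qquad\text{for all }p,p'.$$
\end{lemma}

\begin{proof}
Put $\eps=y/\sqrt L$, and let $k$ be the largest integer with $2^k\le\eps^{-3/2}$. For $0\le j\le k$, the value $u=2^{j/3}y$ satisfies $u\le\sqrt L$ and $u^22^{-j}+u^4/L\le2y^2$. So an increment along an edge of level $j$ exceeds $3(j+1)2^{-j/3}y$ in modulus with probability at most $2e^{-3j}e^{-y^2}$. There are at most $C8^j$ such edges. Outside an event of probability $Ce^{-y^2}$, all increments of every level $j\le k$ are therefore at most $Cy2^{-j/4}$.

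Let $\pi_jp$ be $p$ rounded down to level $j$. By monotonicity,
$$|\Xi(p)-\Xi(\pi_kp)|\le Cy2^{-k/4}+3\sqrt L\,2^{-k}\le Cy\eps^{1/4}.$$
Summing over levels gives $|\Xi(p)-\Xi(\pi_jp)|\le Cy(2^{-j/4}+\eps^{1/4})$. Take the largest $j\le k$ with $2^{-j}\ge\max_i|p_i-p_i'|$. Then $\pi_jp$ and $\pi_jp'$ are joined by at most three edges, and $2^{-j}\le2|p-p'|+2\eps$.
\end{proof}

\begin{lemma}\label{L5}
For every law the following hold.
\begin{enumerate}[(i)]
\item $P(\|\HH_n\|_\infty>Cy\sqrt\tau)\le Ce^{-y^2}$ for all $y>0$, and $\HH_n$ is asymptotically equicontinuous in probability.
\item Almost surely, for all large $m=2^l$, all $n,n'\in[m,2m]$ and all $s,t,s',t'$,
$$|\bar S_n(f_{s,t})-\bar S_{n'}(f_{s',t'})|\le C_d\,mr_m\big(|s-s'|+|t-t'|+|n-n'|/m+r_m\big)^{1/4}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi$ be the average of the distribution functions of $V_1$, $V_{N(1)}$ and $V_{N'(1)}$. It is a $2\tau$-Lipschitz homeomorphism of $\I$. Put
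$$\Xi(p)=c\,\tau^{-1/2}\,\HH_n\big(\chi^{-1}(p_1),\chi^{-1}(p_2)\big),\qquad L=n/\tau .$$
If one coordinate of $p$ moves by $\delta$, then $\psi_n$ moves by at most $3\delta$, and the corresponding difference $f$ of indicators has $m_n(f)\le6\delta$. By Lemma \ref{L3}(i) with $\theta=cu/\sqrt{n\tau}$, Lemma \ref{L4} applies for a small absolute $c$, provided $L\ge1$. Since $\Xi(0)=0$, it gives equicontinuity and the tail bound for $1\le y\le\sqrt L$. For other $y$ the bound is trivial, because $\|\HH_n\|_\infty\le\sqrt n$.

(ii) Put $\Xi(s,t,w)=c_dm^{-1/2}\bar S_{m(1+w)}(f_{s,t})$, interpolated linearly in the sample size, and $L=m$. The monotonicity hypothesis holds because $\psi_n$ is $\tau$-Lipschitz in each variable and $|\bar S_{n+1}-\bar S_n|\le6\tau$. The increment hypothesis is Lemma \ref{L3}. Take $y^2=2\log\log m$ and use the Borel--Cantelli lemma.
\end{proof}

We use (ii) together with the sets $\mathbb N_k=\{2^l(1+j2^{-k}):l\ge k,\ 0\le j<2^k\}$, $k\ge2$. On each of them $(\log n)^{-a}$ is summable for $a>1$. By (ii), passing from an upper limit along $\mathbb N_k$ to the full upper limit costs at most $C_d2^{-k/4}$ on the scale $nr_n$.

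\begin{proof}[Proof of Theorem \ref{T1}]
(i) The density of $V_{N(1)}$ is at most $\tau$ and integrates to $1$, so its $L^p$-norm is at most $\tau^{1-1/p}$. By Young's inequality, $t\mapsto P(|V_{N(1)}-t|\le\rho)$ has $L^p$-norm at most $2\rho\tau^{1-1/p}$. Hence \eqref{rank} gives
\begin{equation}\label{split}
\|D_n-\psi_n\|_p\le\|H_n-\psi_n\|_\infty+3\tau^{1-1/p}\|q_n-\id\|_\infty ,
\end{equation}
where $\|q_n-\id\|_\infty\le\|H_n(\cdot,1)-\id\|_\infty+1/n$. Now $H_n(\cdot,1)$ is the empirical distribution function of the $V_i$. Apply Lemma \ref{L5}(i) and the classical Dvoretzky--Kiefer--Wolfowitz inequality.

(ii) By Lemma \ref{L1}(ii), $\psi_n(s,t)=E(F_1(s)F_{N(1)}(t))\to\psi(s,t)$. The convergence is uniform because the $\psi_n$ are equi-Lipschitz. Lemma \ref{L5}(i) with $y^2=2\log\log n$ gives $\limsup r_n^{-1}\|H_n-\psi_n\|_\infty\le C\sqrt\tau$ along every $\mathbb N_k$, and hence along all $n$. Conclude by \eqref{split} and the Chung--Smirnov law for $H_n(\cdot,1)$.

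(iii) \emph{The covariates.} At least half of the vectors of a kissing configuration lie in some open half-space $\{\langle u,e\rangle>0\}$. For small $\eta>0$, their distances from $\eta e$ are less than $1$, while their mutual distances are at least $1$. So there is a \emph{star}, consisting of a hub and
$$b=\min\big\{n-1,\max\{2,\lceil\tau/2\rceil\}\big\}$$
satellites, each strictly closer to the hub than to any other satellite. For $d=1$, use $0$ and $\pm1$. Place $m=\lceil n/(b+1)\rceil$ stars far apart, giving $M\in[n,2n]$ sites. Let $\X$ be uniform on tiny equal balls around the sites.

Call a ball \emph{single} if it contains exactly one sample point. Let $\nu_l$ be the number of single satellites of star $l$ if its hub is single, and $\nu_l=0$ otherwise. The point in a single hub has in-degree at least $\nu_l$. The variable $Q=\sum_l\nu_l(\nu_l-1)$ satisfies $Q\le mb^2$ and
\begin{equation}\label{star}
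EQ=mb(b-1)\,n(n-1)(n-2)M^{-3}(1-3/M)^{n-3}\ge cmb^2 .
\end{equation}
The number $h$ of sample points in hubs has mean $n/(b+1)$. So the event $\mathcal E=\{Q\ge cnb,\ h\le Cn/b\}$ has probability at least $c$, for suitable constants. On $\mathcal E$ we have $\sum_iK_i(K_i-1)\ge cnb$, and the in-degrees of the hub points sum to at least $cn$.

\emph{The first bound.} Let $Y$ be independent of $\X$. Fix $s\in[\frac12,\frac34]$ and $t\in[\frac18,\frac14]$, and condition on the graph. Since $\sum K_i=n$, each $i$ with $K_i\ge2$ can be paired with its own partner of in-degree $0$. Call a pair \emph{active} if both normalized ranks are at most $s$ and exactly one is at most $t$. Put
$$w_i=\one\{\text{the pair of $i$ is active}\}\cdot\#\{j:N(j)=i,\ R_j\le(n+1)s\}.$$
Its conditional mean is at least $cK_i$.

Swap the ranks within each active pair independently with probability $1/2$. This preserves the law of the ranks and all the $w_i$. It turns $nD_n(s,t)$ into a constant plus $\frac12\sum_i\pm w_i$, with independent signs. By the Khintchine and Jensen inequalities,
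$$E|D_n(s,t)-g(s,t)|\ge\frac cn\,E\Big(\sum_iK_i^2\one\{K_i\ge2\}\Big)^{1/2}\ge c\sqrt{b/n}.$$
Integrate over $s$ and $t$.

\emph{The second bound.} If $b$ is below an absolute constant, the first bound suffices, so let $b$ be large. Let $\bar K_1$ and $\bar K_0$ be the mean in-degrees of the hub points and of the other points. On $\mathcal E$ we have $1\le h\le n/2$ and $\bar K_0\le2$, and hence $\bar K_1-\bar K_0\ge cn/h$.

Let $J$ be the interval of length $1/(b+1)$ centred at $1/2$. Let $Y$ be uniform on $J$ if $\X$ lies in a hub, and uniform on $\I\setminus J$ otherwise. Condition on the covariates. The number $B$ of responses to the left of $J$ is $\mathrm{Bin}(n-h,1/2)$. Among the $k=\lfloor(n+1)/2\rfloor$ smallest responses, exactly $\ell=\min\{h,(k-B)_+\}$ belong to hub points. By symmetry within the two groups,
$$E\big(nD_n(1,\tfrac12)\mid\X_1,\dots,\X_n,B\big)=k\bar K_0+\ell(\bar K_1-\bar K_0).$$
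The mean of $k-B$ is within $1/2$ of $h/2$. On $\mathcal E$, each of the two events $\pm(\ell-h/2)\ge c\min\{h,\sqrt n\}$ therefore has conditional probability at least $c$. Since $h\le Cn/b$ there, Jensen's inequality gives $E|D_n(1,\frac12)-g(1,\frac12)|\ge c\min\{1,b/\sqrt n\}$.
\end{proof}

One estimate yields both the central limit theorem and the law of the iterated logarithm. Martingales were used in a related way for $d=1$ in \cite{CGP}.

\begin{lemma}\label{L6}
Let $\X$ have a density, let $f=\sum_kc_kf_{s_k,t_k}$ be a finite sum, and put $\sigma^2=\var\sum_kc_k\GG(s_k,t_k)$, computed from \eqref{cov}. For every sequence $\theta_n\to0$,
$$\log Ee^{\theta_n\bar S_n(f)}=n\theta_n^2\big(\sigma^2/2+o(1)\big).$$
\end{lemma}

\begin{proof}
We may assume $\sum|c_k|\le1/2$, and we write $\theta=\theta_n$. Put $e_z(s)=\one\{v\le s\}-F_\x(s)$, $e_i=e_{Z_i}$ and
$$f^\circ_{s,t}(z,z')=e_z(s)e_{z'}(t)+e_z(s)F_\x(t)+F_{\x'}(s)e_{z'}(t)+F_\x(s)F_\x(t).$$
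Then $|f_{s,t}-f^\circ_{s,t}|\le|F_\x(s)-F_{\x'}(s)|+|F_\x(t)-F_{\x'}(t)|$. So $f^\circ=\sum c_kf^\circ_{s_k,t_k}$ satisfies $m_n(f-f^\circ)\to0$ by Lemma \ref{L1}(ii).

We have $S_n(f^\circ)=U+\sum_i\beta(\X_i)$, where $\beta(\x)=\sum c_kF_\x(s_k)F_\x(t_k)$, $U=\sum c_kU_{s_k,t_k}$, and
$$U_{s,t}=\sum_ie_i(s)e_{N(i)}(t)+\sum_i\big(e_i(s)F_i(t)+F_i(s)e_i(t)\big)+\sum_i(K_i-1)F_i(s)e_i(t).$$
Let $\mathcal F_i$ be generated by all covariates, all tie-breakers and $V_1,\dots,V_i$. Given $\mathcal F_0$, the first sum is uncorrelated with the other two, and its covariance at $(s,t)$ and $(s',t')$ is
$$\sum_i\Big(\Gamma_i(s,s')\Gamma_{N(i)}(t,t')+\one\{N(N(i))=i\}\,\Gamma_i(s,t')\Gamma_{N(i)}(t,s')\Big).$$
The terms of the second sum are i.i.d.\ copies of $\varphi_{s,t}-E(\varphi_{s,t}\mid\X)$, and $E(\varphi_{s,t}\mid\X)=F_\X(s)F_\X(t)$. The third sum has covariance $nE\big((K_1-1)^2F_1(s)F_1(s')\Gamma_1(t,t')\big)$. Its covariance with the second is $nE((K_1-1)w(\X_1))$ for a fixed bounded $w$. Parts (ii) and (iii) of Lemma \ref{L1} now give
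\begin{equation}\label{varlim}
EU^2/n+\var\beta(\X)\to\sigma^2 .
\end{equation}

Let $u_i$ collect the terms of $U$ in which the largest index of a response is $i$. The $u_i$ are martingale differences for $(\mathcal F_i)$, bounded by $C_d$. Hence
$$\log E(e^{\theta u_i}\mid\mathcal F_{i-1})=\theta^2E(u_i^2\mid\mathcal F_{i-1})/2+O(|\theta|^3)$$
with a deterministic error bound. Put $\langle U\rangle=\sum_iE(u_i^2\mid\mathcal F_{i-1})$ and
$$\mathcal R(\theta)=\theta\bar S_n(f-f^\circ)+\theta^2\big(\langle U\rangle-EU^2\big)/2 .$$
Successive conditioning, independence of the $\beta(\X_i)$, and \eqref{varlim} give
\begin{equation}\label{tilt}
\log Ee^{\theta\bar S_n(f)-\mathcal R(\theta)}=n\theta^2\big(\sigma^2/2+o(1)\big).
\end{equation}

The $i$th term of $\langle U\rangle$ is determined by the edges at $i$ and the observations at their ends. Changing one $\omega_j$ thus changes $\langle U\rangle$ by at most $C_d$. The bounded differences inequality gives $\log Ee^{a(\langle U\rangle-EU^2)}\le C_dna^2$. Together with Lemma \ref{L3}(i) and the Cauchy--Schwarz inequality, this shows that $\log Ee^{a\mathcal R(\theta)}=o(n\theta^2)$ for each fixed real $a$.

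For conjugate exponents $p,p'$ and $\bar S=\bar S_n(f)$, H\"older's inequality gives
\begin{align*}
Ee^{\theta\bar S}&\le\big(Ee^{p\theta\bar S-\mathcal R(p\theta)}\big)^{1/p}\big(Ee^{(p'/p)\mathcal R(p\theta)}\big)^{1/p'},\\
Ee^{\theta\bar S/p-\mathcal R(\theta/p)}&\le\big(Ee^{\theta\bar S}\big)^{1/p}\big(Ee^{-p'\mathcal R(\theta/p)}\big)^{1/p'} .
\end{align*}
Apply \eqref{tilt} to $p\theta$ and to $\theta/p$, and let $p\downarrow1$.
\end{proof}

\begin{lemma}\label{L7}
Let $\X$ have a density. Then $\HH_n\rightsquigarrow\GG$ in $\ell^\infty(\I^2)$. Almost surely, $(H_n-\psi_n)/r_n$ is relatively compact in $\ell^\infty(\I^2)$, and its set of limit points is $\mathcal U$.
\end{lemma}

\begin{proof}
Lemma \ref{L6} with $\theta_n=a/\sqrt n$ gives convergence of the finite-dimensional laws. Lemma \ref{L5}(i) gives tightness and continuity of the limit.

By Lemma \ref{L5}(ii), the second sequence is almost surely relatively compact, and its limit set $\mathcal K$ is a compact subset of $C(\I^2)$. Let $f$ and $\sigma$ be as in Lemma \ref{L6}, with $\sum|c_k|\le1$. That lemma with $\theta_n=ar_n$ and the G\"artner--Ellis theorem give, for $y>0$,
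$$P\big(\bar S_n(f)>y\,nr_n\big)=(\log n)^{-y^2/\sigma^2+o(1)},$$
where the exponent tends to $-\infty$ if $\sigma=0$. The Borel--Cantelli lemma along the sets $\mathbb N_k$ yields $\limsup\bar S_n(f)/(nr_n)\le\sigma$.

We show that equality holds. If $\sigma=0$, apply the upper bound to $-f$. Otherwise take a large integer $M$, and put $n_k=M^k$ and $I_k=\{n_{k-1}+1,\dots,n_k\}$. The variables $\bar S_{I_k}(f)$ are independent. So, for $y<\sigma$, they exceed $y|I_k|r_{|I_k|}$ infinitely often. Lemma \ref{L3}(ii) with $\theta^2=(\log\log n_k)/n_{k-1}$ shows that eventually
$$|\bar S_{n_k}(f)-\bar S_{I_k}(f)|\le C_dM^{-1/2}n_kr_{n_k}.$$
Letting $M\to\infty$ proves equality.

The last step follows Kuelbs \cite{Ku}. Almost surely, $\max_{\mathcal K}\Phi=\sqrt{\var\Phi(\GG)}=\max_{\mathcal U}\Phi$ for all rational combinations $\Phi$ of evaluations at rational points. These approximate every continuous linear functional uniformly on the compact set $\mathcal K\cup\mathcal U$. So $\mathcal U$ is the closed convex hull of $\mathcal K$. By Milman's theorem, $\mathcal K$ contains the extreme points of $\mathcal U$, that is, the Hilbert unit sphere. The Hilbert space is infinite-dimensional, since $\GG(\cdot,1)$ is a Brownian bridge. Its sphere is therefore weakly dense in $\mathcal U$, and uniformly dense because the embedding into $C(\I^2)$ is compact.
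\end{proof}

We now pass to ranks. Extend $\psi_n$ and $\psi$ to $\R^2$ as distribution functions. For $\eps_n\in\{n^{-1/2},r_n\}$ and bounded $h:\I\to\R$, put
$$(\Delta_nh)(s,t)=\big[\psi_n\big(s+\eps_nh(s),\,t+\eps_nh(t)\big)-\psi_n(s,t)\big]/\eps_n .$$
The map $\Delta_n$ is $(1+\tau)$-Lipschitz for the uniform norms. With $x_n=(H_n-\psi_n)/\eps_n$ and $h_n=(q_n-\id)/\eps_n$, equation \eqref{rank} becomes
\begin{equation}\label{exp}
\frac{(D_n-\psi_n)(s,t)}{\eps_n}=x_n(q_n(s),q_n(t))+(\Delta_nh_n)(s,t),\qquad |h_n(s)+x_n(q_n(s),1)|\le\frac1{n\eps_n}.
\end{equation}
Let $C_0$ be the set of continuous functions on $\I$ that vanish at $0$ and $1$.

\begin{lemma}\label{L8}
Let $\X$ have a density and let $h\in C_0$. Then $\Delta_nh$ converges to $h(s)\partial_1\psi(s,t)+h(t)\partial_2\psi(s,t)$ in $L^p$ for all $p<\infty$. Under {\rm(R1)} and {\rm(R2)} the convergence is uniform.
\end{lemma}

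\begin{proof}
Put
$$a_{n,t}(\x)=E\big(F_{N(1)}(t)\mid\X_1=\x\big),\qquad b_{n,s}(\x)=E\Big(\sum_{j:N(j)=1}F_j(s)\,\Big|\,\X_1=\x\Big).$$
Both take values in $[0,\tau]$, and by exchangeability
\begin{equation}\label{two}
\psi_n(s,t)=E\big(\one\{V\le s\}\,a_{n,t}(\X)\big)=E\big(b_{n,s}(\X)\,\one\{V\le t\}\big).
\end{equation}
The same formulas hold for $\psi$, with $F_\X(t)$ and $F_\X(s)$ in place of $a_{n,t}(\X)$ and $b_{n,s}(\X)$. Both $E|a_{n,t}(\X)-F_\X(t)|$ and $E|b_{n,t}(\X)-F_\X(t)|$ are at most
$$E|F_{N(1)}(t)-F_1(t)|+E\big|E(K_1\mid\X_1)-1\big|,$$
so they tend to $0$ by Lemma \ref{L1}. This convergence is uniform in $t$, by monotonicity in $t$ and the identity $E|F_\X(t)-F_\X(t')|=|t-t'|$. By \eqref{two}, $\partial_i\psi_n\to\partial_i\psi$ in $L^1(\I^2)$ for $i=1,2$.

Split $\Delta_nh$ into the increment in $s$, the increment in $t$, and the mixed increment. Let $M=\|h\|_\infty$. The mixed term is at most $\eps_n^{-1}P(|V_1-s|\le M\eps_n,\,|V_{N(1)}-t|\le M\eps_n)$ in modulus, and this has integral at most $4M^2\eps_n$. The first term differs from $h(s)\partial_1\psi(s,t)$ by at most
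$$\int_{-M}^M|\partial_1\psi_n(s+u\eps_n,t)-\partial_1\psi(s,t)|\,du ,$$
which tends to $0$ in $L^1$ by continuity of translations. The second term is treated in the same way. Since $\Delta_nh$ is uniformly bounded, convergence in $L^p$ follows.

Now assume (R2), and fix a compact interval $I\subset(0,1)$. By Markov's inequality,
\begin{equation}\label{ui}
\sup_{J\subset I}E\big(|w(\X)|\mid V\in J\big)\to0\qquad\text{as }E|w(\X)|\to0,\ |w|\le\tau .
\end{equation}
By \eqref{two}, the difference quotients of $\psi_n-\psi$ in either variable over intervals $J\subset I$ tend to $0$, uniformly in $J$ and in the other variable. Write $\Delta_nh$ as the sum of two successive one-variable increments. By (R1), the increment in $s$ converges uniformly to $h(s)\partial_1\psi(s,t)$ for $s\in[\eta,1-\eta]$. For other $s$, both quantities are bounded by $|h(s)|$, which is small with $\eta$. Since $\psi$ is symmetric, the same argument handles the increment in $t$, with the bound $\tau|h(t)|$.
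\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $x_n\to x\in C(\I^2)$ uniformly along a subsequence. By \eqref{exp}, $h_n\to-x(\cdot,1)\in C_0$ uniformly. By \eqref{exp}, the Lipschitz property of $\Delta_n$ and Lemma \ref{L8}, we get $(D_n-\psi_n)/\eps_n\to\Lambda x$ in $L^p$. Both claims now follow from Lemma \ref{L7}. For (i) we use the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW}, noting that $D_n$ is a function of $H_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under (a), the preceding proof works in the uniform norm, for every recoding. The value of the upper limit follows from $\max_{x\in\mathcal U}|(\Lambda x)(s,t)|=\sqrt{\var\DD(s,t)}$. It remains to prove that (b) implies (a). Let $\eps_n=n^{-1/2}$.

\emph{Step 1: a consequence of convergence for one coding.} The function $D_n$ is within $C_d/n$ of a continuous function. So the weak limit of $\DD_n$ is concentrated on $C(\I^2)$, and $\DD_n$ is asymptotically equicontinuous in probability. By \eqref{exp} and Lemma \ref{L5}(i), so is $\Delta_nh_n$.

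The process $h_n$ converges weakly to a Brownian bridge. Hence $\liminf P(\|h_n-h\|_\infty<\eta)>0$ for every $h\in C_0$ and $\eta>0$. For small $\delta$ and all large $n$, there is thus an outcome for which $\|h_n-h\|_\infty<\eta$ and the $\delta$-modulus of continuity of $\Delta_nh_n$ is below $\eta$. The $\delta$-modulus of the deterministic function $\Delta_nh$ is then at most $(3+2\tau)\eta$. So $(\Delta_nh)_n$ is equicontinuous. By Lemma \ref{L8} it converges uniformly to a continuous version of its $L^1$-limit.

For distinct $s_0,t_0\in(0,1)$, take $h=1$ near $s_0$ and $h=0$ near $t_0$. As $\psi$ is Lipschitz, it follows that $\partial_1\psi$ exists and is continuous near $(s_0,t_0)$. Moreover,
\begin{equation}\label{nec}
P(V_{N(1)}\le t_0\mid V_1\in J)\to\partial_1\psi(s_0,t_0)
\end{equation}
as $n\to\infty$, along any intervals $J$ of length $n^{-1/2}$ that converge to $s_0$.

\emph{Step 2: proof of (R2).} Suppose (R2) fails on $I$. We construct two recodings that cannot both satisfy \eqref{nec}.

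For some $\eps>0$ there are sets $B$ of arbitrarily small measure and intervals $J\subset I$ with $P(\X\in B\mid V\in J)\ge4\eps$. By subdividing $J$ we obtain the bound $3\eps$ on an interval of length $n^{-1/2}$, for any large $n$. Choose such $B_k,J_k,n_k$ inductively, with $\mu(B_{k+1})\le\eps|J_k|/2$. Since $\mu(B_k)\ge3\eps|J_k|$, we get $|J_{k+1}|\le|J_k|/6$ and $\sum_{j>k}\mu(B_j)\le\eps|J_k|$. Remove the later sets from each $B_k$. The $B_k$ are then disjoint, their measures decay at least geometrically, and
$$P(\X\in B_k\mid V\in J_k)\ge2\eps,\qquad n_k\mu(B_k)\ge2\eps\sqrt{n_k}\to\infty .$$
After passing to a subsequence, the $J_k$ converge to some $s_0\in I$.

As (R2) fails, $\X$ and $V$ are dependent. So there are $t_0\in(0,1)\setminus\{s_0\}$ and $a<b$ such that $\{F_\x(t_0)\le a\}$ and $\{F_\x(t_0)\ge b\}$ both have positive measure. Fix an integer $M>3/(\eps(b-a))$, and split each of these two sets into $M$ pieces of positive measure. By the pigeonhole principle, there are pieces $E^-$ of the first and $E^+$ of the second with
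$$P(\X\in E^-\cup E^+\mid V\in J_k)\le1/M$$
for infinitely many $k$. Keep only these $k$, and discard finitely many more so that $\beta=\sum\mu(B_k)\le\frac12\min\{\mu(E^+),\mu(E^-)\}$. Choose disjoint sets $E_k^\pm\subset E^\pm\setminus\bigcup_jB_j$ of measure $\mu(B_k)$.

Take cubes $Q_k$ of volume $2\mu(B_k)$ and a cube $Q_0$ of volume $1-3\beta$. The side lengths are summable. So we can place the cubes in a bounded set, with each $Q_k$, $k\ge1$, farther from all the others than its own diameter. Place one more cube $Q_\infty$, of volume $\beta$, farther from their union than the diameter of that union. Let $\tilde\X_1,\dots,\tilde\X_{n_k}$ be i.i.d.\ uniform on the union of all the cubes.

Given $\tilde\X_1=\x\in Q_k$, the nearest neighbour lies in $Q_k$ with probability $1-(1-2\mu(B_k))^{n_k-1}\to1$. Its conditional density at $\x'$ is continuous in $(\x,\x')\in Q_k^2$. Using sufficiently thin alternating slabs, we can therefore split $Q_k$ into halves $Q_k',Q_k''$ such that, for large $k$,
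$$P\big(\tilde\X_{N(1)}\in Q_k''\mid\tilde\X_1=\x\big)\ge1/3\qquad\text{for all }\x\in Q_k .$$

Nonatomic standard measure spaces of equal mass are isomorphic. Hence there is a measure-preserving bijection $\zeta^+$, modulo null sets, that maps $B_k$ to $Q_k'$, $E_k^+$ to $Q_k''$, $\bigcup E_k^-$ to $Q_\infty$, and the rest to $Q_0$. Let $\iota$ be a $\mu$-preserving involution that exchanges each $E_k^+$ with $E_k^-$ and fixes all other points. Put $\zeta^-=\zeta^+\circ\iota$. Both maps are recodings, and we couple them by $\X_i^\pm=(\zeta^\pm)^{-1}(\tilde\X_i)$.

With $w_k(\x)=P(V\in J_k\mid\X=\x)/|J_k|$, the left sides of \eqref{nec} for the two recodings are
$$p_k^\pm=E\Big(w_k(\X_1^\pm)\,F_{\X^\pm_{N(1)}}(t_0)\Big).$$
The event $\X_1^+\in\bigcup_j(E_j^+\cup E_j^-)$ contributes between $0$ and $1/M$ to each. Off this event we have $\X_1^+=\X_1^-$, and $\tilde\X_{N(1)}\in Q_\infty$ has conditional probability at most $\beta^{n_k-1}$. If $\tilde\X_{N(1)}\notin Q_\infty$, then $F_{\X^+_{N(1)}}(t_0)-F_{\X^-_{N(1)}}(t_0)$ is nonnegative. It is at least $b-a$ if $\tilde\X_{N(1)}\in Q_k''$. Keeping only the contribution of $\X_1^+\in B_k$, we get
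$$\liminf_k\,(p_k^+-p_k^-)\ge2\eps(b-a)/3-1/M>0 .$$
By \eqref{nec}, both sequences converge to $\partial_1\psi(s_0,t_0)$. This is a contradiction.

\emph{Step 3: proof of (R1).} The difference quotient of $\psi(\cdot,t)$ over $J$ is $E(F_\X(t)\mid V\in J)$. By \eqref{ui}, these functions of $t$ are equicontinuous for $J\subset I$. As $J$ shrinks to $s$, they converge for $t\notin\{0,s,1\}$ by Step 1, and hence for all $t$. So $\partial_1\psi$ exists on $(0,1)\times\I$, and it is equicontinuous in $t$, locally uniformly in $s$. By Step 1 it is continuous in the first variable at any given $s$, for a dense set of $t$. It is therefore jointly continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Take $\X=(X,\dots,X)$ with $X=\sum_k\rho_k\eta_k$. The $\eta_k$ are independent and uniform on finite sets $E_k\subset\I$, specified below. The values of $(\eta_1,\dots,\eta_{k-1})$ define $M_k=|E_1|\cdots|E_{k-1}|$ clusters. Let $\rho_k>0$ decrease so fast that the clusters are farther apart than their diameters, and that later terms reverse no strict inequality between distances in $\rho_kE_k$. The law of $X$ is continuous.

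For even $k$, let $E_k=\{0,\frac12,1\}$ and $n_k=3M_k$. This is the star design with $b=2$. By \eqref{star}, $E(K_1-1)^2=E(K_1(K_1-1))\ge c$ at sample size $n_k$.

For odd $k$, let $n_k=kM_k$ and $E_k=\{3^{-j}:1\le j\le3kn_k^2\}$. With probability at least $1-1/k$, the sampled values of $\eta_k$ are distinct. Then every point, except the leftmost one in each cluster, has its left neighbour as nearest neighbour. So at most $M_k$ points have in-degree $0$, equally many have in-degree $2$, and all others have in-degree $1$. Hence $E(K_1-1)^2\le3/k$.

Let $Y$ be independent of $\X$. Then $nD_n(1,\frac12)$ is the sum of a simple random sample of size $\lfloor(n+1)/2\rfloor$ from the $K_i$. Therefore
$$E\,\DD_n(1,\tfrac12)^2=\tfrac14E(K_1-1)^2+o(1).$$
Since $\psi_n=\Pi$, \eqref{exp} and Lemma \ref{L5}(i) show that $\DD_n$ is asymptotically tight in $\ell^\infty(\I^2)$, with continuous limit processes. By Theorem \ref{T1}(i), second moments pass to the limit. Even and odd $k$ thus give different subsequential limit laws on $C(\I^2)$. These remain different under the continuous injection into $L^1(\I^2)$.
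\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We have $(\psi_n-\psi)(s,t)=E\big(F_1(s)(F_{N(1)}(t)-F_1(t))\big)$. In (i), each gap between consecutive sample points carries at most two edges. So $\sum_i|F_{N(i)}(t)-F_i(t)|\le2L$, and the claim follows by exchangeability.

In (ii), constants may depend on the law. Let $\rho=|\X_{N(1)}-\X_1|$, and let $\delta$ be the distance from $\X_1$ to the boundary. Then $P(\rho>r\mid\X_1)\le e^{-cnr^d}$ and $P(\delta\le r)\le Cr$. Given $\X_1$ and $\rho$, the neighbour is distributed on a sphere, proportionally to the density. If $\rho\le\delta$, then $\X_{N(1)}-\X_1$ therefore has conditional mean $O(\rho^2)$. Taylor's formula and the conditional Cauchy--Schwarz inequality give
$$\|\psi_n-\psi\|_\infty\le CE\rho^2+CE(\rho\,\one\{\rho>\delta\})\le Cn^{-2/d}+Cn^{-1/d}Ee^{-cn\delta^d}\le Cn^{-2/d}.$$
This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
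With $G_n^*=\frac n{n+1}H_n(\cdot,1)$ we have
\begin{equation}\label{fun}
\kappa(D_n)-\kappa(H_n)=\int\big(g(G_n^*(v),G_n^*(v'))-g(v,v')\big)\,dH_n(v,v').
\end{equation}
As $g$ is Lipschitz, $|\kappa(D_n)-\kappa(\psi_n)|\le C(\|H_n-\psi_n\|_\infty+1/n)$. So (i) follows from Lemma \ref{L5}(i).

For (ii), suppose $x_n\to x\in C(\I^2)$ uniformly. Then $(G_n^*-\id)/\eps_n\to x(\cdot,1)$ uniformly, and $H_n\to\psi$ weakly. Divide \eqref{fun} by $\eps_n$ and treat the summands of $g$ separately. For a Lipschitz summand that is $C^1$ off a closed $\psi$-null set, a first-order expansion gives the corresponding integral in $\Phi_\kappa(x)$ as the limit. The maximum commutes with the nondecreasing function $G_n^*$, so its limit is $\int x(\max\{v,v'\},1)\,d\psi$, as required.

Thus $(\kappa(D_n)-\kappa(\psi_n))/\eps_n\to\Phi_\kappa(x)$. Since $\Phi_\kappa$ is a continuous linear functional, Lemma \ref{L7} gives both assertions, as in the proof of Theorem \ref{T2}.
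\end{proof}

\end{document}
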